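\documentclass{article}
\usepackage{amssymb, amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\notation}{\medskip\noindent{\bf\emph{Notation:}} }

\title{Group and field construction in geometric $C$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every non-trivial geometric $C$-minimal structure interprets an infinite group, and interprets an algebraically closed field unless it is linear. In the definably maximal case the group and the field can be taken definable. An example shows that in general no infinite group need be definable.
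\end{abstract}

\section{Introduction}

According to Zilber's trichotomy principle, a structure in which algebraic closure is a pregeometry should be trivial, or linear and governed by a group, or else should interpret a field. Hrushovski \cite{Hr} refuted this for strongly minimal sets in general. The principle does hold for Zariski geometries, by work of Hrushovski and Zilber \cite{HZ}, and for o-minimal structures, by work of Peterzil and Starchenko \cite{PS}.

\medskip\noindent
The ultrametric counterpart of o-minimality is $C$-minimality \cite{HM,MS}. Here the exchange property has to be assumed, and one speaks of \emph{geometric} $C$-minimal structures. Maalouf \cite{Ma1,Ma2} found an infinite definable group in the non-trivial locally modular case. Castle and Hasson \cite{CH} recently constructed type-definable groups in a much wider class of topological structures, again under a linearity assumption. Without linearity, the best result we know is due to Delon and Maalouf \cite{DM}. They obtain an infinite definable group under two additional hypotheses: the structure is definably maximal, and no bounded interval of its tree is in definable bijection with an unbounded one.

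\medskip\noindent
In this paper we settle the role of both hypotheses, and we construct the field. A group or field is called \emph{definable} if its universe is a definable subset of some $M^n$, and \emph{interpretable} if quotients are allowed.

\medskip\noindent
{\bf Theorem A:} \emph{Let $\M$ be a non-trivial geometric $C$-minimal structure.
\begin{enumerate}
\item If $\M$ is linear, then some ball carries a definable group.
\item If $\M$ is not linear, then the set of cones at some node carries an interpretable algebraically closed field.
\item If $\M$ is not linear and is definably maximal, then some closed ball is the valuation ring of a definable algebraically closed valued field, whose valuation induces $C$ on that ball.
\end{enumerate}
In particular $\M$ always interprets an infinite group, and it defines one if it is definably maximal.}

\medskip\noindent
{\bf Theorem B:} \emph{There is a non-trivial geometric $C$-minimal structure in which no infinite group is definable.}

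\medskip\noindent
Thus the second hypothesis of \cite{DM} is never needed. The first is not needed for interpreting a group, but cannot be omitted if the group is to be definable.

Part 1 of Theorem A is close to the results of \cite{Ma1,Ma2,CH}, and we include a short proof for completeness. The idea of composing tangents comes from \cite{PS,DM}, although we use no result of these papers. Lemma \ref{generic} is a form of the independent neighborhood property of \cite{CH}. Lemmas \ref{spheres}(1) and \ref{jacobian} are analogues, without a field, of results of Cubides Kovacsics and Delon \cite{CD}. Lemma \ref{limit} adapts an idea of Johnson \cite{J1} for $C$-minimal fields. The example of Theorem B combines Hrushovski's predimension \cite{Hr} with a generic function in the sense of Zilber \cite{Z}. It is related in spirit to Johnson's weakly o-minimal field \cite{J2}, which omits the derivatives of a definable function.

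\medskip\noindent
Section 2 contains preliminaries. In Section \ref{sloops} we put on a ball an addition which is a group law to first order, and in Section \ref{scurves} we treat the linear case. In the non-linear case, Section \ref{smult} provides an approximate multiplication. It yields the residue field in Section \ref{sresidue} and the valued field in Section \ref{stangents}. Section \ref{sexample} is devoted to Theorem B.

\section{Preliminaries}

We follow the conventions of \cite{DM}. A $C$-structure $M$ is the set of leaves of a tree, $C(x,y,z)$ means $x\wedge y<y\wedge z$, and no point is isolated. A \emph{node} is an element of the tree which is not a leaf. A \emph{ball} is a cone (open ball) or a closed ball at a node, so balls are infinite. A \emph{box} is a product of balls.

\begin{definition}
Let $\M$ be a $C$-structure, possibly with additional structure.
\begin{enumerate}
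\item $\M$ is \emph{$C$-minimal} if, in every model of its theory, the definable sets in one variable are Boolean combinations of balls and points. It is then \emph{geometric} if $\acl$ has the exchange property in every model.
\item A geometric $\M$ is \emph{non-trivial} if, over some parameters in an elementary extension, there are three dependent and pairwise independent elements. We call these a \emph{non-trivial triple}.
\item A geometric $\M$ is \emph{linear} if there is no definable family $(C_w)_{w\in D}$ of one-dimensional subsets of $M^2$, with $D\subseteq M^n$ of dimension at least $2$, such that for each $w$ only finitely many $w'$ make $C_w\cap C_{w'}$ infinite (see \cite{BV}).
\item $\M$ is \emph{definably maximal} if every definable chain of cones has non-empty intersection.
\end{enumerate}
\end{definition}

Until the end of Section \ref{stangents}, $\M$ is geometric, $C$-minimal and sufficiently saturated, and $A$ is a small set of parameters. Inside proofs, ``definable'' may refer to imaginaries.

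\notation For $e\in M$, let $\Gamma_e$ be the chain of nodes below $e$. The \emph{spheres} around $e$ are the sets $\{x: x\wedge e=\gamma\}$ with $\gamma\in\Gamma_e$. When $e$ is understood, ``for small $x$'' means for all $x\neq e$ in some neighborhood of $e$. A set $X$ \emph{splits} $Y$ if $Y$ meets both $X$ and its complement.

\begin{fact}\label{facts}
\begin{enumerate}
\item For each definable family of subsets of $M$ there is $N$ such that no member splits more than $N$ disjoint balls, or more than $N$ spheres around one point. A definable set or its complement contains all small $x$.
\item The set of cones at a node is finite or strongly minimal. Each $\Gamma_e$ is o-minimal. Hence $\acl$ has the exchange property on $\Gamma_e$, and a definable map $\Gamma_e\to\Gamma_e$ is piecewise constant or a monotone bijection between intervals \cite{PiS}.
\item Outside a finite set, a definable map $M\to M$ is locally constant or locally a $C$-isomorphism between balls \cite[Theorem 3.11]{HM}.
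\item A $C$-minimal non-trivially valued field is algebraically closed \cite[Theorem C]{HM}.
\end{enumerate}
\end{fact}
The assertions without a reference follow directly from the definition of $C$-minimality. We use (1) and (2) without further mention.

\begin{lemma}\label{generic}
Let $a\in M^n$. Any finitely many balls are definable from parameters independent from $a$ over $A$. If $a$ is generic over $A$, then every set which contains $a$ and is definable from $A$ and finitely many balls contains a box around $a$.
\end{lemma}
\pf A ball is determined by two points taken from two suitable cones. Cones are infinite, so these points can be chosen independent over $Aa$. For the second assertion, let $X$ be the set. Its fiber over $(a_1,\dots,a_{n-1})$ contains a ball $\beta\ni a_n$. Apply induction to $\{x:\{x\}\times\beta\subseteq X\}$.\qed

In particular definable functions are continuous near generic points. Also, an element algebraic over a tuple becomes definable from it once we name a ball isolating it from its conjugates.

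\begin{lemma}\label{pairs}
Let $a\in M$ be generic over $A$ and let $R$ be an $A$-definable binary relation. On some ball around $a$, either all pairs of distinct points satisfy $R$ or none does.
\end{lemma}
\pf Replacing $R$ by its negation if necessary, there is a ball $\beta\ni a$ with $R(a,y)$ for all $y\in\beta\setminus\{a\}$. By Lemma \ref{generic} this property of $a$ holds near $a$.\qed

\begin{lemma}\label{spheres}
Let $e\in M$ and let $k$ be the set of cones at some node.
\begin{enumerate}
\item A definable map $\ell:M\to\Gamma_e\cup\{e\}$ is constant on all but finitely many spheres around $e$.
\item A definable map $M\to k$ is constant for small $x$.
\item Suppose that a definable property $P(h,x)$ holds, for each $h$, for small $x$. If $h$ ranges over $k^n$, then one neighborhood of $e$ serves for all $h$. If $h$ ranges over a punctured neighborhood of $e$, then there is $\xi_0\in\Gamma_e$ such that, for each $\xi\in\Gamma_e$, one neighborhood serves for all $h$ with $\xi_0\le e\wedge h\le\xi$.
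\end{enumerate}
\end{lemma}
\pf \emph{1.} Let $e$ and $\ell$ be defined over $A$. If the claim fails, $\ell$ is non-constant on a sphere at some $\gamma\notin\acl(A)$. Let $t$ be a value taken there. Then $\ell^{-1}(t)$ splits this sphere, so $\gamma\in\acl(At)$. By exchange, $t=g(\gamma)$ for an $A$-definable $g$. Now the $A$-definable set $\{x:\ell(x)=g(e\wedge x)\}$ splits the sphere, so $\gamma\in\acl(A)$, a contradiction.

\emph{2.} Otherwise the image of every punctured ball around $e$ is infinite, so it omits a bounded number of elements of $k$. These images are nested, so some element lies in all of them. Its fiber contains all small $x$, a contradiction.

\emph{3.} Let $\eta(h)$ be the supremum of a fixed node of $\Gamma_e$ and of the nodes $e\wedge x$ such that $P(h,x)$ fails. A definable map from $k$ to a linear order has finite image, which gives the first assertion by induction on $n$. In the second case, by (1), $\eta(h)$ is for small $h$ a monotone function of $e\wedge h$.\qed

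The next lemma is our main tool.

\begin{lemma}\label{germ}
Let $e\in A$ and let $w_0\in M^n$ be generic over $A$. Let $\phi(w,x,y)$ be an $A$-definable function with values either in $\Gamma_e$, or in the set of cones at nodes of $\Gamma_e$; the value $e$ is also allowed. Then there are neighborhoods $W$ of $w_0$ and $V$ of $e$, and a definable $\eta:V\setminus\{e\}\to\Gamma_e$, such that
\[\phi(w,x,y)=\phi(w_0,x,y)\quad\mbox{for }w\in W,\ x\in V\setminus\{e\},\ y\ne e,\ e\wedge y>\eta(x).\]
\end{lemma}
\pf In an elementary extension take $x^*\neq e$ infinitely close to $e$ over $M$, and $y^*\ne e$ infinitely close to $e$ over $Mx^*$. Their type over $M$ is $A$-definable. Put $\varphi(w)=\phi(w,x^*,y^*)$. We first show that $\varphi$ is constant on the $M$-points of a box around $w_0$. By Lemma \ref{generic} it suffices to vary one coordinate at a time, so let $n=1$.

If $\varphi$ is node-valued, apply Lemma \ref{pairs} to the asymmetric relation $\varphi(w)<\varphi(w')$. If it is cone-valued, this shows that the $M$-points near $w_0$ are sent to cones at a single node $\nu$, or all to $e$. By Lemma \ref{pairs} it remains to exclude that $\varphi$ is injective on the $M$-points of a ball. In that case the image of each $M$-definable subball contains all but finitely many cones at $\nu$. So, given any finite number of disjoint such subballs, some fiber of $\varphi$ meets all of them. It contains none of them, which contradicts Fact \ref{facts}(1).

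Now take $w_1$ in this box, generic over $Aw_0$. There is a ball $V\ni e$ such that $\phi(w_0,x,\cdot)$ and $\phi(w_1,x,\cdot)$ agree for small $y$, for each $x\in V\setminus\{e\}$. As $w_0$ is generic over $Aw_1$, Lemma \ref{generic} gives the same for all $w$ near $w_0$. This proves the lemma when $\phi$ does not depend on $y$. In general, let $\eta(w,x)$ be the node beyond which $\phi(w,x,\cdot)$ and $\phi(w_1,x,\cdot)$ agree, defined as in the previous proof, and apply the case just treated to $\eta$.\qed

\section{Valued loops}\label{sloops}

\begin{definition}
A \emph{valued loop} is a ball $B$ with a definable operation $+$, a neutral element $0$, and a definable ultrametric $v:B^2\to\Gamma_0\cup\{\infty\}$. We require that $v$ induces $C$, that $v(0,x)=0\wedge x$ for $x\ne0$, and that all left and right translations are isometries of $B$ onto itself.
\end{definition}

\notation We write $\Gamma=\Gamma_0$ and call its elements \emph{levels}. The solution of $x+z=y$ is $y-x$. We put $v(x)=v(0,x)$, so that $v(x,y)=v(y-x)$. The closed and open balls around $0$ at $\gamma$ are $B_\gamma$ and $B_\gamma^-$. They are subloops whose cosets form congruences, and $k_\gamma=B_\gamma/B_\gamma^-$ is the set of cones at $\gamma$. For $x\ne0$, $\rv(x)$ is the class of $x$ in $k_{v(x)}$, and $\RV$ is the set of these classes. We put $\rv(0)=0$.

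For definable functions $s,t$ tending to $0$ at a given point, $s\approx t$ means that near this point $v(s,t)\geq\rho(v(s))$, for some definable $\rho:\Gamma\to\Gamma\cup\{\infty\}$ with $\rho(\gamma)>\gamma$, and with $\rho(\infty)=\infty$. This is an equivalence relation, and $\rho$ can be taken non-decreasing.

\begin{lemma}\label{loop}
If $(a,b,c)$ is a non-trivial triple, then some ball around $c$ is a valued loop with neutral element $c$.
\end{lemma}
\pf After naming balls, the triple lies in a definable relation in which any two coordinates determine the third. Write it as $z=xy$, $x=z/y$, $y=x\backslash z$. By Fact \ref{facts}(3) and Lemma \ref{generic}, near the triple these three functions are defined, continuous, and $C$-embeddings in each variable. The operation $(z,z')\mapsto(z/b)(a\backslash z')$ has the same properties near $(c,c)$, and $c$ is neutral for it. We say that it is obtained by \emph{centering at $(a,b)$}.

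Changing notation, we may thus assume that $xy$ is such an operation near a neutral element $e$, all defined over $A$. We must find a valued loop around $e$. Put $v(p,q)=e\wedge(p\backslash q)$. Take $(a,b)$ generic over $A$ near $(e,e)$, let $c=ab$, and let $+$ be obtained by centering at $(a,b)$.

By Lemma \ref{pairs}, $v$ is symmetric near $c$. Since $q\mapsto p\backslash q$ is a $C$-embedding sending $p$ to $e$, it follows that $v$ is an ultrametric inducing $C$ near $c$. Apply Lemma \ref{germ} to $v(wx,w(xk))$, with generic parameter $(w,x)=(a,b)$ and small variable $k$. It shows that $v(wx,wx')$ does not depend on $w$, for $(w,x,x')$ near $(a,b,b)$. A left translation of $+$ has the form $ax\mapsto wx$, so it is an isometry near $c$. The same argument applies to right translations.

Hence a small ball around $c$ is closed under $+$ and under both divisions. Transport it to a neighborhood of $e$ by $z\mapsto c\backslash z$.\qed

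\begin{lemma}\label{jacobian}
Let $B$ be a valued loop and $H(w,x)$ a function with values in $B$, both defined over $A$. Let $(w_0,x_0)\in M^n\times B$ be generic over $A$, with $H(w_0,\cdot)$ not constant near $x_0$. Put $g(k)=H(w_0,x_0+k)-H(w_0,x_0)$. Then near $(w_0,x_0,x_0)$,
\[H(w,x')-H(w,x)\approx g(x'-x).\]
\end{lemma}
\pf Put $t=(w,x)$, $t_0=(w_0,x_0)$ and $G(t,k)=H(w,x+k)-H(w,x)$. By Lemma \ref{germ}, $\rv G(t,k)=\rv g(k)$ for $t$ near $t_0$ and small $k$. Fix such a $t_1$, generic over $At_0$. By Lemma \ref{germ} over $At_1$, the level $v(G(t,k),G(t_1,k))$ does not depend on $t$, for $t$ near $t_0$ and small $k$. Therefore
\[v(G(t,k),g(k))\geq v(G(t_1,k),g(k))>v(g(k)).\]
By Lemma \ref{spheres}(1), the middle term is a function of $v(k)$ for small $k$. It is then a function of $v(g(k))$, because $g$ is a $C$-isomorphism near $0$.\qed

\begin{prop}\label{almostgroup}
The loop of Lemma \ref{loop} can be chosen so that, throughout $B$,
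\[(z+y)-(z+x)\approx y-x\approx(y+z)-(x+z).\eqno(*)\]
\end{prop}
\pf Center a valued loop at a generic pair $(a,b)$, and let $c$ be the new neutral element. The new translations $\tau$ have the form $a+x\mapsto w+x$ or $x+b\mapsto x+w$. So they are isometries, and Lemma \ref{jacobian} gives $\tau(q)-\tau(p)\approx q-p$, uniformly near $c$. Taking for $\tau$ the new left translation by $p$ gives $q-p\approx(q\ominus p)-c$, where $\ominus$ is the new difference. Transport the new loop by the isometry $z\mapsto z-c$, and shrink $B$.\qed

From now on valued loops satisfy $(*)$, with a fixed non-decreasing $\rho$. We have $(x+(y+z))-(x+y)\approx z$ and $(y+x)-x\approx y$, so
\[v((x+y)+z,\,x+(y+z))\geq\rho(v(z)),\qquad v(x+y,\,y+x)\geq\rho(v(y)).\]
Thus $k_\gamma$ is an abelian group, and so is $B_\gamma/B_\delta$ for $\gamma<\delta\le\rho(\gamma)$.

\begin{definition}
A definable bijection $g$ from $B_\gamma$ onto a ball of $B$, with $g(0)=0$, is \emph{regular} if:
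\begin{enumerate}
\item $v(g(x),g(y))=\ell(v(x,y))$ for some strictly increasing $\ell$;
\item for each $\eta\geq\gamma$ there is $\delta>\eta$ such that $v(g(x+y),g(x)+g(y))\geq\ell(\delta)$ for all $x,y\in B_\eta$.
\end{enumerate}
\end{definition}

This is a first order condition, and the germs at $0$ of regular maps form a group. A regular $g$ induces a map $g'$ on $\RV$, which consists of group isomorphisms $k_\eta\to k_{\ell(\eta)}$.

\begin{lemma}\label{regular}
The germ $g$ of Lemma \ref{jacobian} is regular.
\end{lemma}
\pf By $(*)$ and Lemma \ref{jacobian}, $g(y)-g(x)\approx g((x_0+y)-(x_0+x))$. The argument on the right has level $v(x,y)$, which gives (1). Hence $g$ preserves $\approx$, and $(*)$ yields $g(y)-g(x)\approx g(y-x)$. This gives (2).\qed

\section{Families of curves}\label{scurves}

A definable function $F(u,c,x)$ on a box of $M^3$ is called a \emph{normal family} if, for $(u,c)\ne(u',c')$, the functions $F(u,c,\cdot)$ and $F(u',c',\cdot)$ agree at finitely many points only. If there is a normal family, then $\M$ is not linear.

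\begin{prop}\label{linear}
If $\M$ is non-trivial and linear, then some ball carries a definable group.
\end{prop}
\pf Take a valued loop $B$ defined over $A$, and write $r_u(x)=x+u$. The function $F(u,c,x)=r_c^{-1}r_u(x)$ is an isometry in each variable. Take $(u_0,c_0,x_0)$ generic, with value $y_0$. For each $u$, let $E_u$ be the unique function $F(u,c,\cdot)$ sending $x_0$ to $y_0$. By Lemma \ref{pairs} over $Ax_0y_0$, the germs at $x_0$ of the $E_u$, for $u$ near $u_0$, are pairwise distinct or all equal.

In the first case there is a ball $U\ni u_0$ such that $(u_0,c_0,x_0)$ has the following property of $(u,c,x)$: no other $F(u',c',\cdot)$ with $u'\in U$ has the same germ at $x$ as $F(u,c,\cdot)$. By Lemma \ref{generic} this holds on a box. Since infinite definable sets contain balls, $F$ is normal on a box, contrary to linearity.

So the germs are equal. Compare with $E_{u_1}$ for a generic $u_1$ near $u_0$. By Lemma \ref{generic}, the $E_u$ with $u$ near $u_0$ all coincide on one ball around $x_0$. By the same lemma, this property passes from $(u_0,c_0)$ to nearby pairs. We obtain closed balls $U,U',X$ around $u_0,c_0,x_0$, all of the same radius, such that each member of
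\[\Sigma=\{r_c^{-1}r_u|_X: u\in U,\ c\in U'\}\]
is determined by its value at $x_0$. Since $F$ is a bijective isometry in $u$ and in $c$, each member can be written with any prescribed $u\in U$, or with any prescribed $c\in U'$.

It follows that $G=\Sigma^{-1}\Sigma$ equals $\{r_{u_1}^{-1}r_u|_X:u\in U\}$ for every $u_1\in U$. So $G$ is closed under composition and inverse. It is in definable bijection with $U$.\qed

\begin{lemma}\label{normal}
If $\M$ is not linear, there are a valued loop $B$ and a normal family on a box of $B^3$, with values in $B$, which is injective in each variable.
\end{lemma}
\pf Take a witness $(C_w)_{w\in D}$ with $\dim D=2$. Let $w$ be generic in $D$, with two of its coordinates $(u_0,c_0)$ as a basis, and let $(x_0,y_0)$ be generic in $C_w$. Exchanging the axes if necessary, $(u_0,c_0,x_0)$ is generic. After naming balls, $w$ is a definable function of $(u_0,c_0)$, and $y_0=F(u_0,c_0,x_0)$ for a definable $F$. A small box around $(u_0,c_0)$ excludes the finitely many other curves having infinite intersection with $C_w$. So by Lemma \ref{generic}, $F$ is normal on a box.

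A normal family cannot be independent of one of its variables on a box. Hence $F$ is, near the generic point, a $C$-isomorphism in each variable. In particular $(c_0,x_0,y_0)$ is a non-trivial triple over $u_0$, and there is a valued loop around $y_0$. Move the three variables into this loop by the three partial maps of $F$.\qed

\section{An approximate multiplication}\label{smult}

In Sections \ref{smult} to \ref{stangents}, $\M$ is not linear, and $B,F$ are as in Lemma \ref{normal}.

The next proposition provides functions $f_h(x)$ which behave like a product $hx$. It has to be stated one scale at a time. Indeed, in characteristic $p$ the function $h^px+hx^2$ is not injective in $h$ on any ball chosen independently of the small $x$.

\begin{prop}\label{mult}
There are a level $\xi_0$, a definable family $(f_h)_{h\in B_{\xi_0}}$ of functions on a neighborhood of $0$ with $f_0=0$ and $f_h(0)=0$, and a definable family $(\lambda_h)_{h\in B_{\xi_0}\setminus\{0\}}$ of regular germs, with the following property. For each $\xi\geq\xi_0$ there is $\gamma$ such that, for all $x\in B_\gamma\setminus\{0\}$ and with $\eta=v(x)$:
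\begin{enumerate}
\item If $\xi_0\le v(h)\le\xi$, then $\lambda_h$ is regular on $B_\gamma$ and $\rv\lambda_h(x)=\rv f_h(x)$. The level of $f_h(x)$ depends only on $v(h)$ and $\eta$, and we denote it by $v(h)\oplus\eta$. The map $\zeta\mapsto\zeta\oplus\eta$ is an increasing bijection from $[\xi_0,\xi]$ onto an interval $J$.
\item For $h,h'\in B_{\xi_0}$, the level $v(f_h(x),f_{h'}(x))$ equals $v(h,h')\oplus\eta$ if $v(h,h')\le\xi$, and exceeds $\xi\oplus\eta$ otherwise.
\item The map $h\mapsto f_h(x)$ induces group isomorphisms $k_\zeta\to k_{\zeta\oplus\eta}$ for $\zeta\in[\xi_0,\xi]$. Its image contains every element whose level is in $J$.
\end{enumerate}
\end{prop}
\pf Let $B$ and $F$ be defined over $A$, and let $(u_0,c_0,x_0)$ be generic with value $y_0$. Near the generic point $(u_0,x_0,y_0)$, the equation $F(u,c,x)=y$ has a continuous definable solution $c=c(u,x,y)$. Put
\[c_u=c(u,x_0,y_0),\qquad E_u(x)=F(u,c_u,x_0+x),\qquad f_h(x)=E_{u_0+h}(x)-E_{u_0}(x).\]

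We first define $\lambda_h$. Let $u=u_0+h$ be near $u_0$ and generic over $Au_0c_0x_0$, and put $\Phi(x)=c(u_0,x,F(u,c_u,x))$. Then $\Phi(x_0)=c_0$, and by normality $\Phi$ is not constant near $x_0$. Moreover $x_0$ is generic over $A,u_0,u,c_u$. By Lemma \ref{regular}, $g_h(x)=\Phi(x_0+x)-c_0$ is a regular germ. Let $g$ be the regular germ given by Lemma \ref{jacobian} for $F$ in the variable $c$. Then
\[f_h(x)=F(u_0,\Phi(x_0+x),x_0+x)-F(u_0,c_0,x_0+x)\approx g(g_h(x)).\]
So $\lambda_h=g\circ g_h$ is a regular germ, and $\rv\lambda_h(x)=\rv f_h(x)$ for small $x$. This is a definable condition on $h$, so it holds for all small $h$.

Take $\epsilon\ne0$ infinitely close to $0$ in a saturated extension $\M'$. Let $Z$ be the set of levels of $\M'$ lying between $\xi_0$ and some level of $\M$. By increasing $\xi_0$ within $\M$ we can remove any finite set from $Z$, and we do so freely. Apply Lemma \ref{germ} over $Ax_0y_0$, and then Lemma \ref{spheres}(3). For all $u,h$ in $\M'$ with $v(u,u_0)\geq\xi_0$ and $v(h)\in Z$, we get that $\lambda_h$ is regular on $B_{v(\epsilon)}$ and
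\[\rv(E_{u+h}(\epsilon)-E_u(\epsilon))=\rv f_h(\epsilon)=\rv\lambda_h(\epsilon)\neq0.\eqno(1)\]
By Lemma \ref{spheres}(1) in $\M'$, the level of $f_h(\epsilon)$ is $\ell(v(h))$, where $\ell$ is constant on $Z$ or a monotone bijection from $Z$ onto a convex set. By (1),
\[v(f_h(\epsilon),f_{h'}(\epsilon))=\ell(v(h,h'))\quad\mbox{for }h,h'\in B_{\xi_0}\mbox{ with }v(h,h')\in Z.\]
The ultrametric inequality shows that $\ell$ is non-decreasing. By Lemma \ref{germ} there are distinct nonzero $h,h'$ in $B_{\xi_0}(\M)$ with $\rv f_h(\epsilon)=\rv f_{h'}(\epsilon)$, so $\ell$ is not constant. Hence $\ell$ is strictly increasing. If $v(h,h')>Z$, comparison with a third point shows that $v(f_h(\epsilon),f_{h'}(\epsilon))>\ell(Z)$.

We thus get injections $k_\zeta\to k_{\ell(\zeta)}$ for $\zeta\in Z$. They are additive: apply (1) with $u=u_0+h$, and use associativity modulo open balls. Finally, the image of $h\mapsto f_h(\epsilon)$ meets every sphere with level in $\ell(Z)$. So it contains all but finitely many of these spheres, and we may assume it contains them all.

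For fixed $\xi$, the required properties are first order in $x$. They hold for $\epsilon$, hence for small $x$.\qed

We may increase $\xi_0$ at will. The germ $\lambda'_h$ depends only on $\rv(h)$, so we also write $\lambda'_h$ for $h\in\RV$. To \emph{normalize at} a level $\xi_1\geq\xi_0$ is to fix $h_1$ of that level and compose all $f_h$ and $\lambda_h$ on the left with $\lambda_{h_1}^{-1}$. This preserves the proposition and gives $\xi_1\oplus\eta=\eta$.

\begin{lemma}\label{dense}
A final segment of $\Gamma$ is densely ordered.
\end{lemma}
\pf Otherwise every large level has a successor. By saturation choose $\xi$ with $[\xi_0,\xi]$ infinite, and take $\eta$ large. On this interval put $m(\zeta)=\zeta\oplus(\zeta\oplus\eta)$. If $\zeta<\zeta'$ then $m(\zeta)<\zeta'\oplus(\zeta\oplus\eta)<m(\zeta')$. So the image of $m$ is infinite and contains no two consecutive levels, contradicting o-minimality.\qed

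We shrink $B$ so that its levels are densely ordered.

\section{The residue field}\label{sresidue}

\begin{prop}\label{infinite}
The group $k_\gamma$ is infinite for all large $\gamma$.
\end{prop}
\pf Otherwise, by o-minimality and saturation, $|k_\gamma|$ is a fixed integer $q$ for all large $\gamma$. Let $p$ be a prime dividing $q$, and let $px=x+(x+\cdots)$. The set of $x$ with $v(px)>v(x)$ meets every small sphere, so it contains all small $x$. By Lemma \ref{spheres}(1), after decreasing $\rho$ we have $pB_\gamma\subseteq B_{\rho(\gamma)}$ for large $\gamma$.

Fix $\xi>\xi_0$, and then a large $\gamma$ as in Proposition \ref{mult}. Consider the supremum of the $\delta$ for which condition (2) of regularity holds for $\lambda_h$ on $B_\gamma$. Outside finitely many spheres it is a piecewise continuous function of $v(h)$. So there are $\xi_1<\xi_2$ in $[\xi_0,\xi]$ and a level $\delta\in(\gamma,\rho(\gamma)]$ which works for all $h$ with $v(h)\in[\xi_1,\xi_2]$.

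Then $V=B_\gamma/B_\delta$ is an abelian group of exponent $p$. Fix $h_1$ of level $\xi_1$. For $\xi_1<v(h)\le\xi_2$, the map $\sigma_h=\lambda_{h_1}^{-1}\lambda_h$ induces an endomorphism of $V$ which raises the level of every nonzero element. For each $x$, the level of $\sigma_h(x)$ decreases continuously to $v(x)$ as $v(h)$ decreases to $\xi_1$. Below, balls are taken modulo $B_\delta$.

\medskip\noindent
Claim. Let $V_1\subseteq V$ be a ball around $0$, and $\phi$ a definable endomorphism of $V_1$. If $\phi$ kills a nonzero element whose level $\zeta$ exceeds the radius of $V_1$, then $\phi$ kills $B_\zeta^-$.

\smallskip\noindent
Proof. We first check that a definable subgroup $H$ of $V$ is a finite extension of the largest ball $\beta\subseteq H$ around $0$. Otherwise, for any $N$, some ball $\beta'\supsetneq\beta$ has $N$ cosets meeting $H$. Indeed, take the closed ball of the same radius if $\beta$ is open, and a slightly larger ball if $\beta$ is closed. All these cosets are split by $H$, which is impossible for large $N$. Consequently the definable subgroups without proper definable subgroups of finite index are exactly $0$ and the open balls.

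Suppose $\phi(B_\zeta^-)\ne0$. Then $\phi(B_\zeta^-)=B_\theta^-$ for some $\theta<\delta$, and $\ker\phi$ is finite modulo $B_\zeta^-$. For $\zeta'<\zeta$ close to $\zeta$, the image $\phi(B_{\zeta'}^-)$ is therefore an open ball strictly larger than $B_\theta^-$, so it contains $B_\theta$. But $\phi^{-1}(B_\theta)$ is a finite union of cosets of $B_\zeta^-$. For $\zeta'$ close enough to $\zeta$, its intersection with $B^-_{\zeta'}$ lies in $B_\zeta$. Hence $\phi(B_\zeta)\supseteq B_\theta$, and the map $k_\zeta\to V_1/B_\theta^-$ induced by $\phi$ has at least $q$ values. This contradicts the fact that it has a nonzero kernel.\hfill$\dashv$

\medskip
Fix $x_0$ of level $\alpha\in(\gamma,\delta)$ and put $W=B_\alpha^-/B_\delta$. The set of all $\sigma_h(x_0)$ meets, and hence contains, all spheres with level slightly above $\alpha$. So every element of $W$ has the form $(\sigma_h-\sigma_{h'})(x_0)$.

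Let $R$ be the ring, without unit, of definable endomorphisms of $V$ which raise the level of every nonzero element. Evaluation at $x_0$ maps $R$ onto $W$, and by the Claim its kernel annihilates $W$. So $\phi(x_0)\cdot w=\phi(w)$ is a well-defined, definable, associative ring multiplication on $W$. It satisfies $v(aw)>v(w)$ for $w\neq0$.

For $a\in W\setminus\{0\}$, the endomorphism $w\mapsto wa-aw$ of $W$ kills $a$. By the Claim, $a$ commutes with every element of greater level. Any nonzero element of $W$ is a difference of two elements of smaller level, so $W$ is commutative. Hence $w\mapsto w^p-a^{p-1}w$ is an endomorphism of $W$. It kills $a$, so it kills $a^2$, that is, $a^{2p}=a^{p+1}$. Since multiplication raises levels, $a^{p+1}=0$.

Now choose levels $\alpha=\alpha_0<\dots<\alpha_{p+1}<\delta$, and $h$ with $v(h)$ so close to $\xi_1$ that $\sigma_h$ sends level $\alpha_i$ below $\alpha_{i+1}$ for each $i$. Then $a=\sigma_h(x_0)$ satisfies $a^{p+1}=\sigma_h^{p+1}(x_0)\ne0$, a contradiction.\qed

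\notation Let $D$ be the ring of germs, as $\eta\to\infty$, of definable families of endomorphisms of the groups $k_\eta$.

\begin{prop}\label{field}
Let $\xi_1\geq\xi_0$ be large, and normalize at $\xi_1$. Then $c\mapsto\lambda'_c$, with $0\mapsto0$, is an additive bijection from $k=k_{\xi_1}$ onto $D$. It makes $k$ an interpretable algebraically closed field.
\end{prop}
\pf The map is additive and injective by Proposition \ref{mult}(3). Let $\alpha\in D$. For small $x$, there is a unique $c(x)\in k$ with $\alpha(\rv x)=\lambda'_{c(x)}(\rv x)$. By Lemma \ref{spheres}(2), $c(x)$ is constant for small $x$, so the map is onto.

Equality of germs is definable, so the multiplication induced on $k$ is definable. Each $\lambda'_c$ with $c\ne0$ is invertible in $D$. Thus $k$ is a division ring, strongly minimal by Proposition \ref{infinite}. Strongly minimal groups are abelian and strongly minimal fields are algebraically closed, by theorems of Reineke and Macintyre (see \cite[Chapter 7]{Marker}).\qed

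By Lemma \ref{spheres}(3), $k_\eta$ is a one-dimensional $k$-vector space for all large $\eta$, uniformly definably. We write $cx$ for this action, and keep it fixed from now on.

\section{Tangents and the valued field}\label{stangents}

The following lemma replaces the hypothesis on bounded and unbounded intervals.

\begin{lemma}\label{limit}
There is a level $\eta_0$ with the following property. If $s$ is a definable map from a punctured neighborhood of $0$ to $\RV$, and the levels of its values are bounded and at least $\eta_0$, then $s$ is constant for small $x$.
\end{lemma}
\pf Conjugation by $\lambda'_h$ is an automorphism of the field $D\cong k$, uniformly definable in $h$. Two distinct such automorphisms agree on a finite subfield of bounded size. So there is only one of them in characteristic $0$, and in positive characteristic each is determined by its restriction to a fixed finite subfield. In either case they are finite in number, so all small $h$ give the same automorphism $\pi$.

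By Lemma \ref{spheres}(3) we may increase $\xi_0$ so that $\lambda'_h(cx)=\pi(c)\lambda'_h(x)$ holds for small $x$, uniformly for $c\in k^\times$ and for $v(h)\geq\xi_0$ bounded. Fix $\xi_0<\xi_1<\xi_2$ and normalize at this new $\xi_1$. Then, on all levels above some $\eta_1$, the maps $\lambda'_h$ with $v(h)\in[\xi_0,\xi_2]$ commute with $k^\times$ and satisfy Proposition \ref{mult}. Take $\eta_0>\eta_1$.

Let $s$ be as in the statement. By Lemma \ref{spheres}(1), $v(s(x))=m(v(x))$ for small $x$. If $m$ is eventually constant, Lemma \ref{spheres}(2) applies. So suppose that $m$ is eventually strictly monotone, with limit $\mu\in\Gamma$.

We check that $s(x)$ depends only on $\rv(x)$, for small $x$. Call a subset of a cone \emph{thin} if it lies in a proper subball. As the levels are dense, finite unions of thin sets are thin, and exactly one of a definable subset and its complement is thin. Suppose that for all small $x$ the fiber of $s$ through $x$ is thin in the cone $\rv(x)$. Then on each cone of a small sphere at $\eta$, the map $s$ takes infinitely many values, hence all but finitely many values of $k_{m(\eta)}$. So a single fiber splits arbitrarily many cones, which is impossible. Thus for small $x$ no fiber is thin in $\rv(x)$, and $s$ is constant on that cone.

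We now regard $s$ as a map on $\RV$. By Lemma \ref{spheres}(2) and (3), there is $\chi:k^\times\to k^\times$ with $s(cx)=\chi(c)s(x)$ for all $c$ and all small $x$. Fix $h$ of level $\xi_2$. The levels of $s(x)$ and of $s(\lambda'_h x)$ both tend to $\mu$, and $\xi_0\oplus\mu<\mu<\xi_2\oplus\mu$. So for small $x$ there is a unique $\tau(x)\in\RV$, with level in $[\xi_0,\xi_2]$, such that
\[s(\lambda'_hx)=\lambda'_{\tau(x)}(s(x)).\]
Replacing $x$ by $cx$ multiplies both $s(\lambda'_hx)$ and $s(x)$ by $\chi(c)$. Hence $\tau(x)$ depends only on $v(x)$. If $v(\tau(x))$ were strictly monotone in $v(x)$, the image of $\tau$ would split infinitely many spheres. So $v(\tau(x))$ is eventually a constant $\zeta$, and
\[m(\xi_2\oplus\eta)=\zeta\oplus m(\eta)\quad\mbox{for large }\eta.\]
In the limit $\mu=\zeta\oplus\mu$, so $\zeta=\xi_1$. Then $m(\xi_2\oplus\eta)=m(\eta)$, contradicting strict monotonicity.\qed

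Assume now that $\M$ is definably maximal. Increase $\xi_0$ so that $\xi_0\geq\eta_0$ and $U=B_{\xi_0}$ is a proper subball of $B$, and normalize at $\xi_0$.

\begin{definition}
Let $\mathcal L$ be the set of germs at $0$ of definable functions $g$ with $v(g(x))\geq v(x)$. Two germs $g_1,g_2\in\mathcal L$ are \emph{tangent} if, for every level $\xi\geq\xi_0$, we have $v(g_1(x),g_2(x))>\xi\oplus v(x)$ for small $x$.
\end{definition}

\begin{prop}\label{tangent}
Every $g\in\mathcal L$ is tangent to $f_h$ for a unique $h\in U$.
\end{prop}
\pf Uniqueness follows from Proposition \ref{mult}(2). For existence we may assume that $g$ is not tangent to $f_0$. Let $\epsilon$ be infinitely close to $0$ in an extension $\M'$. By Proposition \ref{mult}(3) there is $h^*\in U(\M')$ with $f_{h^*}(\epsilon)=g(\epsilon)$, and by (2) any two solutions are infinitely close. So the cones of $\M$ containing $h^*$ form a definable chain. Let $a\in U$ belong to all of them.

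If $a$ is infinitely close to $h^*$, then $g$ is tangent to $f_a$. Otherwise, for small $x$, the element $s(x)=\rv(h-a)$ does not depend on the solution $h\in U$ of $f_h(x)=g(x)$, and it has bounded level. By Lemma \ref{limit}, $s$ is constant for small $x$. Then $h^*$ lies in a cone of $\M$ which does not contain $a$, a contradiction.\qed

We denote this $h$ by $\partial g$. The map $\partial$ is definable on every definable family of germs. For $\zeta\geq\xi_0$, we have $v(\partial g_1,\partial g_2)=\zeta$ if and only if $v(g_1(x),g_2(x))=\zeta\oplus v(x)$ for small $x$.

\begin{prop}\label{valued}
The ball $U$ is the valuation ring of a definable algebraically closed valued field, whose valuation induces $C$ on $U$.
\end{prop}
\pf Let $\mathcal H\subseteq\mathcal L$ be the group of germs of definable isometries between neighborhoods of $0$ fixing $0$. By Lemma \ref{spheres}(1), $v(g_1(x),g_2(x))$ depends only on $v(x)$ for small $x$. So its germ is preserved by composition with $\mathcal H$ on either side. Therefore $\mathcal H$ acts on $U$ by $(\partial g)\cdot\sigma=\partial(g\circ\sigma)$, through definable isometries fixing $0$. Moreover $G=\partial\mathcal H$ is a group with isometric translations, contained in the sphere $S$ at $\xi_0$.

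For $h\in S$ we have $\lambda_h\in\mathcal H$, and $\partial\lambda_h$ lies in the cone of $h$. So the definable set $\{\partial\lambda_h:h\in S\}$ meets every cone of $S$, and it contains one of them, say that of $h_0$. The action of $\lambda_{h_0}^{-1}\lambda_h$ maps this cone onto the cone of $h$. Hence $G=S$, and every element of $G$ is represented in the definable family $\lambda_{h'}\lambda_{h_0}^{-1}\lambda_h$. So the law of $G$ is definable, and $\rv$ induces a surjective homomorphism $G\to D^\times$.

By saturation some $g\in G$ has an image of infinite order. The center of the centralizer of $g$ is a definable abelian subgroup meeting infinitely many cones of $S$. It contains all but finitely many of them, so it equals $G$. Thus $G$ is abelian.

The cone of the identity $1\in G$ is a subgroup. Transporting it by $z\mapsto z-1$ gives an abelian group law $\boxplus$ on $B^-_{\xi_0}$, with neutral element $0$ and isometric translations. Apply $\boxplus$ pointwise to germs in $\mathcal L$. This respects tangency, and makes $U$ a definable abelian group with isometric translations, on which $\mathcal H$ acts by automorphisms. Every element of $U$ is a sum of two elements of $G$, so this action factors through $G$.

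The subring $R$ of $\mathrm{End}(U,\boxplus)$ generated by $G$ is commutative. The map $r\mapsto1\cdot r$ from $R$ to $U$ is onto, hence bijective by commutativity. This makes $U$ a commutative ring, whose multiplication is definable because it extends that of $G$ bi-additively.

Let $m\in U\setminus\{0\}$. The set $mG$ lies in the sphere of $m$. If $g,g'\in G$ lie in distinct cones, then their difference is in $G$, so $mg$ and $mg'$ lie in distinct cones. Hence $mU$ is a definable subgroup of $B_{v(m)}$ meeting infinitely many of its cones, and so $mU=B_{v(m)}$. Multiplication by $m$ has infinite image, so by dimension its kernel is finite. The kernel is an ideal and nonzero ideals are infinite, so it is zero. Thus $U$ is a valuation ring, and its closed balls are the cosets of its nonzero principal ideals.

The fraction field is the disjoint union of $U$ and the inverses of $B_{\xi_0}^-\setminus\{0\}$, so it is definable. With its induced structure it is $C$-minimal, since inversion preserves Boolean combinations of balls and points. By Fact \ref{facts}(4) it is algebraically closed.\qed

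\noindent\emph{Proof of Theorem A:} For saturated $\M$, combine Propositions \ref{linear}, \ref{field} and \ref{valued}. In general, the hypotheses depend only on the theory of $\M$, because finiteness and dimension are definable in families. Each conclusion is witnessed by parameters satisfying a first order condition, so it descends from a saturated extension. For part 2, include in this condition that every quadratic polynomial has a root; the field is then infinite, hence strongly minimal and algebraically closed. For part 3, apply Fact \ref{facts}(4) again.\qed

\section{A structure with no definable group}\label{sexample}

Let $K=\mathbb C((t^{\mathbb Q}))$, with maximal ideal $\mm$. Choose algebraically independent $c_{ij}\in\mathbb C$ and put
\[F(x,y)=t\sum_{i,j\geq0}c_{ij}x^iy^j.\]
The partial derivatives $F_\alpha$, for $\alpha\in\mathbb N^2$, map $\mm^2$ to $\mm$; we extend them by $0$. Let $\K$ be the valued field $K$ expanded by all the $F_\alpha$.

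\begin{fact}\label{LR}
The structure $\K$ is $C$-minimal \cite{LR1} and geometric \cite{J1}. Every definable set in $\K$ is defined by an existential formula with parameters \cite[Section 4]{LR2}.
\end{fact}
The last assertion is the quantifier simplification theorem of Lipshitz and Robinson, for a family of separated power series closed under differentiation. Our structure will be a dense subset of $K$ which is closed under solving equations in $F$, and otherwise as free as possible.

\notation Let $\Omega=\Omega_{K/\mathbb Q}$. For $X\subseteq K$, let $\langle dX\rangle$ be the span of the $dx$ with $x\in X$. For $p=(p_1,p_2)\in\mm^2$ put
\[\omega_{p,\alpha}=d(F_\alpha(p))-F_{\alpha+(1,0)}(p)\,dp_1-F_{\alpha+(0,1)}(p)\,dp_2,\qquad\omega_p=\omega_{p,0}.\]

\medskip
The $\omega_{p,\alpha}$ are linearly independent. Indeed, a derivation of $\mathbb C$ acts coefficientwise and continuously on $K$. One which sends $c_{ij}$ to $1$ and the other coefficients of $F$ to $0$ takes the value $t\,\partial^\alpha(x^iy^j)(p)$ on $\omega_{p,\alpha}$. The functionals $P\mapsto\partial^\alpha P(p)$ on polynomials are independent by interpolation.

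Choose a countable subfield $L$ which is closed under the $F_\alpha$ and contains the parameters needed in Fact \ref{LR} for all $\emptyset$-definable sets. We also require that any combination of the $\omega_{p,\alpha}$ lying in $\langle dL\rangle$ involves only points $p\in L^2$. This is achieved by closing off countably many times, since a space of countable dimension involves only countably many $p$. Choose $H\subseteq L$ such that $dH$, together with the $\omega_{p,\alpha}$ for $p\in L^2$, is a basis of $\langle dL\rangle$. Then $dH$ and all the $\omega_{p,\alpha}$ form an independent family. Let $W$ be its span.

\begin{definition}
For $X\subseteq K$ let $R(X)=\{p\in(X\cap\mm)^2:F(p)\in X\}$.
\begin{enumerate}
\item $X$ is \emph{free} if the $dx$ $(x\in X)$, the $dh$ $(h\in H)$ and the $\omega_{p,\alpha}$ with $(p,\alpha)\notin R(X)\times\{0\}$ form an independent family.
\item A finite set $Y$ disjoint from $X$ is \emph{simple over} $X$ if there are $|Y|$ points $p\in R(X\cup Y)$ such that the coefficients of the $dy$ $(y\in Y)$, in the expressions defining the $\omega_p$, form an invertible matrix.
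\item $X$ is \emph{closed} if it contains every set which is simple over a subset of $X$.
\end{enumerate}
\end{definition}
A set simple over $X$ is an isolated solution of a system over $X$, so it lies in $\acl(X)$ by Lemma \ref{generic}.

\begin{lemma}\label{construct}
There is a dense, free and closed $M\subseteq K$.
\end{lemma}
\pf The empty set is free, and so is the union of a chain of free sets. Let $X$ be free with $|X|<2^{\aleph_0}$.

If $Y$ is simple over a subset of $X$, then passing to a minor shows that $Y\setminus X$ is simple over $X$. Modulo $\langle dX\rangle$, the corresponding forms $\omega_p$ span the same space as $d(Y\setminus X)$ and are equal in number. Exchanging them shows that $X\cup Y$ is free.

Any ball contains a set $a+t^n\mathbb C$. Take $z\in\mathbb C$ transcendental over the $c_{ij}$ and the coefficients of the elements of $H\cup X\cup\{a\}$, and put $b=a+t^nz$. Some derivation of $\mathbb C$ kills $\langle dX\rangle+W$ but not $db$. Hence $X\cup\{b\}$ is free.

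There are $2^{\aleph_0}$ balls. We conclude by transfinite induction, closing under simple sets at each step.\qed

Let $(\K^*,M^*)$ be a sufficiently saturated elementary extension of $(\K,M)$, with the elements of $L$ named. We keep the same notation there. A linear relation between differentials results from finitely many polynomial relations over $\mathbb Q$, so freeness is expressed by a scheme of first order sentences. The same is true of being closed and dense. Thus $M^*$ and $\emptyset$ are free, and $M^*$ is closed and dense. Below, $\dim$ and $\acl$ are computed in $\K^*$ over $L$.

\begin{lemma}\label{submersion}
If $da_1,\dots,da_n$ are independent modulo $W$, then $\dim(a_1,\dots,a_n)=n$.
\end{lemma}
\pf Let $\bar a$ satisfy an $L$-formula, which we may take existential. Then $\bar a$ extends to a tuple $\bar y$ of distinct elements satisfying a system which implies the formula. This system consists of open conditions, polynomial equations over $L$, and equations $y_k=F_\alpha(y_i,y_j)$ with $(y_i,y_j)\in\mm^2$.

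The algebraic locus of $\bar y$ over $L$ is smooth at $\bar y$, and its cotangent space there embeds in $\Omega/\langle dL\rangle$. The polynomial equations hold on the locus, and so do the equations with $(y_i,y_j)\in L^2$. The differentials of the remaining equations are distinct forms $\omega_{p,\alpha}$ with $p\notin L^2$. Together with the $da_i$, they are independent modulo $\langle dL\rangle$. The implicit function theorem transfers from $\K$ to $\K^*$, and shows that the formula holds on a neighborhood of $\bar a$.\qed

For finite $X\subseteq M^*$ put $\delta(X)=|X|-|R(X)|$. The $\omega_p$ with $p\in R(X)$ are independent elements of $\langle dX\rangle$, so $\delta(X)\geq0$. Also, $\delta$ is submodular.

\begin{lemma}\label{predim}
Let $A\subseteq X\subseteq M^*$ be finite, with $\delta(X)$ minimal among the finite subsets of $M^*$ containing $A$. Then $X\setminus A$ is simple over $A$, and $\dim A=\dim X=\delta(X)$.
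\end{lemma}
\pf Consider the matrix of coefficients of the $\omega_p$, for $p\in R(M^*)$, with columns indexed by $M^*$. By freeness, the elements $F_{(1,0)}(p)$ and $F_{(0,1)}(p)$ have independent differentials, so they are algebraically independent. If each row is multiplied by a new indeterminate, the entries at $p_1,p_2,F(p)$ become algebraically independent; this remains true when some of these columns coincide. Hence a square submatrix is invertible as soon as its rows can be matched with columns occurring in them.

For $Y\subseteq X\setminus A$, the inequality $\delta(X\setminus Y)\geq\delta(X)$ says that at least $|Y|$ rows of $R(X)$ involve $Y$. By Hall's theorem $X\setminus A$ is simple over $A$, so $\dim A=\dim X$. The rows of $R(X)$ are independent, so some subset of $X$ of size $|R(X)|$ is simple over its complement. Therefore $\dim X\le\delta(X)$.

By freeness, an element of $\langle dX\rangle\cap W$ is a combination of forms $\omega_p$ with $p\in R(M^*)$. By minimality of $\delta(X)$, any $n$ rows outside $R(X)$ involve at least $n$ columns outside $X$. By Hall's theorem these rows remain independent when restricted to the columns outside $X$. As $dM^*$ is independent, only rows of $R(X)$ occur in the combination. So $\langle dX\rangle$ has dimension $\delta(X)$ modulo $W$, and Lemma \ref{submersion} gives $\dim X\geq\delta(X)$.\qed

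\begin{theorem}
Let $\M^*$ be the structure on $M^*$ whose basic relations are the traces of the $L$-definable sets of $\K^*$. Then $\M^*$ is $C$-minimal, geometric and non-trivial, and no infinite group is definable in it.
\end{theorem}
\pf We show that the $\K^*$-elementary maps between finite subsets of $M^*$ have the back-and-forth property. Let $\sigma$ be such a map with domain $A$, and let $b\in M^*\setminus A$. If $b\in\acl(A)$, then by Lemma \ref{predim} a minimal set for $Ab$ is also minimal for $A$. So $b$ belongs to a set simple over $A$, and as $M^*$ is closed, any elementary extension of $\sigma$ sends $b$ into $M^*$. If $b\notin\acl(A)$, every formula in the image of its type contains a ball. This type is then realized in $M^*$, by density and saturation.

Hence $\M^*$ eliminates quantifiers. By density the trace of a ball is a ball, so $\M^*$ is $C$-minimal. The same argument shows that its algebraic closure is the trace of $\acl$, so it is geometric.

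Take independent $a,b\in M^*\cap\mm$. Lemma \ref{predim} shows that $F(a,b)\notin\{a,b\}$. Each of $a,b,F(a,b)$ is then simple over the other two, so they form a non-trivial triple in $M^*$.

The last step is Hrushovski's flatness argument \cite{Hr}. Suppose that a group of dimension $m\geq1$ is definable over a finite set $A$. Take independent generic elements $g_1,g_2,g_3$. Let $L_1,\dots,L_4$ be the algebraic closures over $A$ of
\[\{g_1,g_2\},\qquad\{g_2,g_3\},\qquad\{g_1g_2,g_3\},\qquad\{g_1,g_2g_3\}.\]
Over $A$, each $L_i$ has dimension $2m$. Any two of them span dimension $3m$, and meet in the closure of one of the six elements $g_1,g_2,g_3,g_1g_2,g_2g_3,g_1g_2g_3$. Any three meet in dimension $0$.

Choose a finite $E\subseteq M^*$ containing $A$ and the coordinates of the six elements, with $\delta(E)=\dim E$. For non-empty $s\subseteq\{1,2,3,4\}$ let $E_s=E\cap\bigcap_{i\in s}L_i$. If $X\supseteq E_s$ has minimal $\delta$, then $X\subseteq\acl(E_s)$, so $X\cap E=E_s$. By submodularity $\delta(E_s)\le\delta(X)$, so $\delta(E_s)=\dim E_s$. Since $R(\bigcup E_i)\supseteq\bigcup R(E_i)$ and $R(E_s)=\bigcap_{i\in s}R(E_i)$, inclusion--exclusion gives
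\[3m+\dim A\le\delta\Big(\bigcup_iE_i\Big)\le\sum_s(-1)^{|s|+1}\delta(E_s)=8m-6m+\dim A.\]
This contradicts $m\geq1$.\qed

This proves Theorem B. The branches of $\M^*$ are copies of the value group of $\K^*$, which is a pure divisible ordered abelian group by relative quantifier elimination \cite[Section 6.3]{CL}. So the example satisfies all the hypotheses of \cite{DM} except definable maximality.

\begin{thebibliography}{99}
\bibitem{BV} A. Berenstein and E. Vassiliev, Weakly one-based geometric theories, \emph{J. Symbolic Logic} 77 (2012).
\bibitem{CH} B. Castle and A. Hasson, with an appendix by W. Johnson, Topologically 1-based t-minimal structures, arXiv:2508.18558.
\bibitem{CL} R. Cluckers and L. Lipshitz, Fields with analytic structure, \emph{J. Eur. Math. Soc.} 13 (2011), 1147--1223.
\bibitem{CD} P. Cubides Kovacsics and F. Delon, Definable functions in tame expansions of algebraically closed valued fields, arXiv:1802.03323.
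\bibitem{DM} F. Delon and F. Maalouf, Group construction in non-trivial geometric $C$-minimal structures, arXiv:1410.4045.
\bibitem{HM} D. Haskell and D. Macpherson, Cell decompositions of $C$-minimal structures, \emph{Ann. Pure Appl. Logic} 66 (1994), 113--162.
\bibitem{Hr} E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} 62 (1993).
\bibitem{HZ} E. Hrushovski and B. Zilber, Zariski geometries, \emph{J. Amer. Math. Soc.} 9 (1996).
\bibitem{J1} W. Johnson, $C$-minimal fields have the exchange property, arXiv:2403.17478.
\bibitem{J2} W. Johnson, Weakly o-minimal fields have the exchange property but not generic differentiability, arXiv:2606.08527.
\bibitem{LR1} L. Lipshitz and Z. Robinson, One-dimensional fibers of rigid subanalytic sets, \emph{J. Symbolic Logic} 63 (1998).
\bibitem{LR2} L. Lipshitz and Z. Robinson, Model completeness and subanalytic sets, \emph{Ast\'erisque} 264 (2000), 109--126.
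\bibitem{Ma1} F. Maalouf, Construction d'un groupe dans les structures $C$-minimales, \emph{J. Symbolic Logic} 73 (2008).
\bibitem{Ma2} F. Maalouf, Type-definable groups in $C$-minimal structures, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010).
\bibitem{MS} D. Macpherson and C. Steinhorn, On variants of o-minimality, \emph{Ann. Pure Appl. Logic} 79 (1996).
\bibitem{Marker} D. Marker, \emph{Model Theory: An Introduction}, Springer, 2002.
\bibitem{PS} Y. Peterzil and S. Starchenko, A trichotomy theorem for o-minimal structures, \emph{Proc. London Math. Soc.} 77 (1998).
\bibitem{PiS} A. Pillay and C. Steinhorn, Definable sets in ordered structures I, \emph{Trans. Amer. Math. Soc.} 295 (1986).
\bibitem{Z} B. Zilber, A theory of a generic function with derivations, in \emph{Logic and Algebra}, Contemp. Math. 302, 2002.
\end{thebibliography}

\end{document}
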